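# Gotzmann Persistence for Toric Hilbert Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We prove that the multigraded Hilbert function of a lattice ideal persists from twice the degree of its Graver basis, over any commutative ring. This gives quadratic equations for the toric Hilbert scheme in those degrees, and it replaces the doubly exponential radius in Sturmfels' construction by the one he conjectured in 1994.*

## Introduction

Let $L\subset\mathbb Z^n$ be a nonzero lattice with $L\cap\mathbb N^n=\{0\}$, and let $Q$ be the image of $\mathbb N^n$ in $\mathbb Z^n/L$. The polynomial ring $S=k[x_1,\dots,x_n]$ over a field $k$ is graded by $Q$, the degree of $x^u$ being the class $[u]$. A homogeneous ideal $J$ is called *$L$-graded* if
$$\dim_k (S/J)_b=1\qquad\text{for all } b\in Q .$$
Examples are the lattice ideal $I_L=\langle x^u-x^v \mid u-v\in L\rangle$ and its initial ideals, and in general there are many others. When $L$ is the kernel of a matrix $A$, these are the $A$-graded ideals of Arnold and Sturmfels. They are the points of the *toric Hilbert scheme*. The definition imposes infinitely many conditions, and we ask how many are needed.

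Fix a positive grading of $S$ which coarsens the $Q$-grading, and let $\gamma$ be the largest degree of a binomial in the Graver basis of $I_L$. Our main result implies the following.

> *If $J$ is generated in degrees at most $2\gamma$, and $\dim_k(S/J)_b=1$ for all $b\in Q$ of degree at most $2\gamma$, then $J$ is $L$-graded.*

The factor $2$ does not depend on the number of variables, the dimension or the codimension.

Section 1 treats monomial ideals. To a minimal degree in which the Hilbert function fails we attach a directed graph, and we obtain the factor $2$ from a random walk on that graph. In Section 2 we pass to arbitrary ideals over arbitrary rings. Section 3 has two applications. We prove Sturmfels' conjecture, and we show that the toric Hilbert schemes of all higher Lawrence liftings of a matrix are determined by one of them.

The model for these results is Gotzmann's theorem [Got] for the standard grading. The toric problem comes from [Arn] and [St1]. In [St1, §5] Sturmfels constructed a parameter space for $A$-graded ideals from the degrees in a zonotope of radius $(n-d)^{2^n}a^{d2^n}$, where $d$ is the rank of $A$ and $a$ is the largest norm of a column. He noted that the degrees of the Graver basis do not suffice, and conjectured that radius $(n-d)a^d$ does. Peeva and Stillman [PS] defined the toric Hilbert scheme by determinantal equations, and Haiman and Sturmfels [HS] identified it with Sturmfels' parameter space. The doubly exponential radius is the one used in later work such as [Bir].

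The conjecture needs only the easier of our two estimates, Proposition 1.2, which comes from the Taylor resolution [BS, §1]. The main new ingredient is Theorem 1.4. We prove no new bound on $\gamma$ itself. In particular, we do not settle the Eisenbud–Goto problem for toric ideals, for which see [CH].

## 1 Markings and their gaps

Write $b\preceq b'$ if $b'-b\in Q$, and put $a_i=[e_i]$. A *positive grading* is a vector $\omega\in\mathbb R^n_{>0}$ orthogonal to $L$. Such vectors exist because $L\cap\mathbb N^n=\{0\}$. Each defines a function $\omega([u])=\omega\cdot u$ on $Q$. It follows that $\preceq$ is a partial order, that only finitely many degrees lie below a given one, and that each degree contains finitely many monomials.

Let $z=z^+-z^-$ be the decomposition of a vector into its positive and negative parts. A nonzero $g\in L$ is *primitive* if no $h\in L\setminus\{0,g\}$ has $h^+\le g^+$ and $h^-\le g^-$. There are finitely many primitive vectors, and their binomials form the Graver basis [St2, Chapter 4]. For primitive $g$ we call $x^{g^+}$ a *primitive monomial* and $[g^+]=[g^-]$ a *primitive degree*. By induction on the $1$-norm, every nonzero $z\in L$ has a *conformal decomposition*
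$$z=g_1+\dots+g_s,\qquad z^+=\sum_t g_t^+,\qquad z^-=\sum_t g_t^-, \tag{1.1}$$
with all $g_t$ primitive.

A *marking* is an ideal $M$ which is generated by primitive monomials and contains at least one of $x^{g^+}$, $x^{g^-}$ for every primitive $g$. Monomials outside $M$ are called *standard*. The first statement of the next lemma is well known; see [PS] and [MT], where such ideals are called weakly $A$-graded.

**Lemma 1.1** *A marking has at most one standard monomial in each degree. There is a marking which has exactly one in each degree.*

**Proof.** Suppose $u\ne v$ and $[u]=[v]$. Let $g$ be a summand in a conformal decomposition of $u-v$. Then $g^+\le u$ and $g^-\le v$, so $x^u$ or $x^v$ lies in the marking. For the second statement, fix a term order and mark the leading term of each binomial $x^{g^+}-x^{g^-}$. The smallest monomial in each degree is then standard. ∎

A *gap* of a marking $M$ is a degree $b\in Q$ with no standard monomial. Thus $M$ is $L$-graded if and only if it has no gap. A gap is *minimal* if it is minimal for $\preceq$. The degree $0$ is never a gap.

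**Proposition 1.2** *Every minimal gap of a marking is the degree of a least common multiple of primitive monomials.*

**Proof.** The Taylor resolution of a marking $M$ shows that the $Q$-graded Hilbert series of $S/M$ is
$$\frac{\sum_F(-1)^{|F|}\,t^{\deg \operatorname{lcm}(F)}}{\prod_i(1-t^{a_i})},$$
where $F$ runs over the subsets of the minimal generators of $M$. Subtract this from the same expression for a marking without gaps. We find that
$$\prod_{i=1}^n(1-t^{a_i})\cdot\sum_{b\text{ a gap of }M}t^b$$
is supported on degrees of least common multiples of primitive monomials. If $b$ is a minimal gap, then $t^b$ has coefficient $1$ in this product. ∎

Such a least common multiple may need as many as $n$ monomials. To get a bound independent of $n$, we examine the monomials of degree $b$ themselves.

Fix a marking $M$ and a minimal gap $b$. Let $E=\{i\mid a_i\preceq b\}$. Every monomial of degree $b$ has its support in $E$. For $i\in E$ the degree $b-a_i$ is not a gap, so it has a unique standard monomial $x^{m_i}$. We call the vectors $m_i+e_i$ the *corners* of $b$. For a corner $p$ put
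$$C(p)=\{\,i\in E\mid m_i+e_i=p\,\}.$$
These sets are nonempty, and they partition $E$. For $i\in C(p)$ we have $p_i>0$, and $x^{p-e_i}$ is standard. Therefore
$$u\le p\ \text{ and }\ x^u\in M\quad\Longrightarrow\quad u_i=p_i\ \text{ for all } i\in C(p). \tag{1.2}$$
For distinct corners $p$ and $q$ we write $p\to q$ if $p_j>0$ for some $j\in C(q)$.

**Lemma 1.3** *Let $p$ and $q$ be distinct corners of $b$.*

(a) *A conformal decomposition of $p-q$ has at most two summands, and their primitive degrees are $\preceq b$.*

(b) *If $p\to q$, then $p-q$ is primitive and $q\not\to p$.*

**Proof.** Decompose $p-q$ as in (1.1), so that
$$\sum_t g_t^+=(p-q)^+\le p,\qquad \sum_t g_t^-=(q-p)^+\le q .$$
In particular $[g_t^+]\preceq b$. Call $g_t$ *forward* if $x^{g_t^+}\in M$, and *backward* otherwise. A backward summand has $x^{g_t^-}\in M$.

Let $g_t$ be forward and $i\in C(p)$. By (1.2), the $i$th coordinate of $g_t^+$ equals $p_i>0$. Hence there is at most one forward summand. If there is one, then $(p-q)^+_i=p_i$ for all $i\in C(p)$, so $q$ vanishes on $C(p)$. In the same way there is at most one backward summand, and if there is one, then $p$ vanishes on $C(q)$. This proves (a).

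If $p\to q$, then there is no backward summand. So $p-q$ consists of a single forward summand, and $q$ vanishes on $C(p)$. This proves (b). ∎

The lemma says that any two corners are close. On the other hand, if two corners are chosen independently from the same distribution and are distinct, then with probability at least one half the first vanishes on the set $C$ of the second. For a suitable distribution, these two facts bound the degree of $b$.

**Theorem 1.4** *Let $b$ be a minimal gap of a marking. For every positive grading $\omega$ there is a primitive degree $c\preceq b$ with $\omega(b)\le 2\,\omega(c)$.*

**Proof.** Every monomial of degree $b$ is divisible by a primitive monomial in $M$. So there are primitive degrees $c\preceq b$. Let $\gamma_b$ be the maximum of $\omega$ on them.

Suppose first that some corner $p$ has its support in $C(p)$. By (1.2), no proper divisor of $x^p$ lies in $M$. Then $x^p$ is a primitive monomial, and we take $c=b$. From now on we assume that there is no such corner.

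Define a matrix indexed by the corners by
$$T(p,r)=\frac1{\omega(b)}\sum_{j\in C(r)}\omega_jp_j .$$
Its entries are nonnegative. Its rows sum to $1$, because the sets $C(r)$ partition $E$ and $\omega\cdot p=\omega(b)$. Let $\pi$ be a stationary probability distribution, so that
$$\sum_p\pi_p\,T(p,r)=\pi_r\qquad\text{for every corner } r. \tag{1.3}$$
Our assumption gives $T(p,p)<1$ for all $p$. Hence $\pi$ is not concentrated at one corner.

Call two distinct corners *unrelated* if there is no arrow between them in either direction. Summing over ordered pairs, put
$$\alpha=\sum_{p\to q}\pi_p\pi_q,\qquad \beta=\sum_{p,q\text{ unrelated}}\pi_p\pi_q .$$
By Lemma 1.3(b), no pair carries arrows in both directions. Therefore $2\alpha+\beta=1-\sum_p\pi_p^2>0$, and so $\alpha+\beta>0$. We estimate the number
$$\Delta=\sum_{p,q}\pi_p\pi_q\ \omega\cdot(p-q)^+$$
in two ways.

By Lemma 1.3, $\omega\cdot(p-q)^+$ is at most $\gamma_b$ if $p\to q$ or $q\to p$. It is at most $2\gamma_b$ if $p$ and $q$ are unrelated. Thus
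$$\Delta\ \le\ 2\alpha\cdot\gamma_b+\beta\cdot2\gamma_b\ =\ 2\gamma_b\,(\alpha+\beta). \tag{1.4}$$

Next let $Z(q)$ be the set of corners $r\ne q$ with $q\not\to r$. For $r\in Z(q)$ the vector $q$ vanishes on $C(r)$, so $(p-q)^+$ agrees with $p$ there. This gives
$$\omega\cdot(p-q)^+\ \ge\ \omega(b)\sum_{r\in Z(q)}T(p,r)$$
for all corners $p$ and $q$. Multiply by $\pi_p\pi_q$, sum, and use (1.3):
$$\Delta\ \ge\ \omega(b)\sum_q\sum_{r\in Z(q)}\pi_q\pi_r\ =\ \omega(b)\,(\alpha+\beta). \tag{1.5}$$
The last equality holds because, by Lemma 1.3(b), $Z(q)$ consists of the corners $r$ with $r\to q$ and the corners unrelated to $q$. Comparing (1.4) with (1.5), we get $\omega(b)\le2\gamma_b$. ∎

**Example 1.5** *(The factor $2$ in Theorem 1.4 is optimal.)* Let
$$L=\{(z,-z)\mid z\in\mathbb Z^3,\ z_1+z_2+z_3=0\}\subset\mathbb Z^6 .$$
The Graver basis consists of the three minors $x_iy_j-x_jy_i$. The marking
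$$M=\langle x_1y_2,\ x_2y_3,\ x_3y_1\rangle$$
has no gap of total degree at most $2$. It has a minimal gap $b$ whose monomials are
$$x_1y_2y_3,\qquad x_2y_1y_3,\qquad x_3y_1y_2 .$$
All three are corners, and the arrows form a directed triangle. Give each $x_i$ weight $1$ and each $y_i$ weight $N$. The primitive degrees have weight $N+1$, while $b$ has weight $2N+1$. ∎

## 2 The persistence theorem

We collect the two restrictions found in Section 1 in a definition.

**Definition 2.1** *A degree $b\in Q$ is* critical *if $b=0$, or if both of the following hold:*

(i) *$b$ is the degree of a least common multiple of primitive monomials;*

(ii) *for every positive grading $\omega$ there is a primitive degree $c\preceq b$ with $\omega(b)\le2\,\omega(c)$.*

The critical degrees form a finite set which depends only on $L$. By Proposition 1.2 and Theorem 1.4, this set contains the minimal gaps of all markings. It also contains the primitive degrees and the degrees of least common multiples of two primitive monomials.

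Let $K$ be a commutative ring, and put $S_K=K[x_1,\dots,x_n]$. A homogeneous ideal $J\subset S_K$ is *$L$-graded* if $(S_K/J)_b$ is an invertible $K$-module for every $b\in Q$. Write $H_L(K)$ for the set of these ideals. This is the functor represented by the toric Hilbert scheme [PS], [HS].

For a subset $D\subset Q$, let $H_D(K)$ be the set of families of submodules $J_b\subset(S_K)_b$, $b\in D$, such that each quotient $(S_K)_b/J_b$ is invertible and
$$x^wJ_b\subset J_{b+[w]}\qquad\text{whenever $b$ and $b+[w]$ lie in $D$}. \tag{2.1}$$
We do not assume that $D$ is finite or that it is an order ideal.

**Theorem 2.2** *If $D$ contains the critical degrees, then restriction $H_L\to H_D$ is an isomorphism of functors. Its inverse sends a family to the ideal which it generates.*

**Proof.** Let $J$ be the ideal generated by a family in $H_D(K)$. By (2.1), its component in a degree $b\in D$ is the given module $J_b$. It suffices to show that $J$ is $L$-graded. Indeed, this proves surjectivity. Any $L$-graded ideal $J'$ with the same restriction contains $J$, and then $J'=J$ because a surjection of invertible modules is an isomorphism.

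Each $J_c$ with $c\in D$ is a direct summand of a finite free module, and only finitely many degrees lie below a given $b$. So $(S_K/J)_b$ is finitely presented for every $b\in Q$. We may therefore assume that $K$ is local, with residue field $k$. A bar will denote reduction to $k$. The image $\bar J\subset S_k$ of $J$ satisfies $\dim_k(S_k/\bar J)_b=1$ for all $b\in D$.

Fix a term order, and let $M$ be the ideal generated by the primitive monomials in $\operatorname{in}(\bar J)$. Each primitive degree lies in $D$, so exactly one monomial of that degree lies outside $\operatorname{in}(\bar J)$. Hence $M$ is a marking. Since $M\subset\operatorname{in}(\bar J)$, it has no gap in $D$. All minimal gaps are critical, so $M$ has no gap at all. Thus $M$ is $L$-graded, and
$$M_b=\operatorname{in}(\bar J)_b\qquad\text{for all }b\in D. \tag{2.2}$$

Let $m_1,\dots,m_s$ be the minimal generators of $M$. Choose homogeneous $f_1,\dots,f_s\in J$ such that $\bar f_i$ has leading monomial $m_i$, and put $J^0=\langle f_1,\dots,f_s\rangle$. By (2.2), every element of $\bar J_c$ with $c\in D$ reduces to zero on division by the $\bar f_i$. This applies to each S-polynomial, since the degree of $\operatorname{lcm}(m_i,m_j)$ is critical.

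By Buchberger's criterion, the $\bar f_i$ are a Gröbner basis of the ideal they generate. Consequently
$$\dim_k\,(S_K/J^0)_b\otimes k=\dim_k(S_k/M)_b=1\qquad\text{for all }b\in Q. \tag{2.3}$$
By Schreyer's theorem, the reductions of the S-polynomials generate the syzygies of the $\bar f_i$. (See [Eis, Theorems 15.8 and 15.10] for these two results.) So these syzygies are generated in degrees belonging to $D$.

We now lift the syzygies to $K$. Consider the map
$$\varphi:\ F=\bigoplus_i S_K(-\deg f_i)\longrightarrow S_K$$
given by the $f_i$. Let $c\in D$. Since $J_c$ is a direct summand of $(S_K)_c$, we have $J_c\otimes k=\bar J_c$. We have seen that $\bar\varphi$ maps $\bar F_c$ onto $\bar J_c$. By Nakayama's lemma, $\varphi$ maps $F_c$ onto $J_c$. This holds for all $c\in D$, so $J^0=J$.

The surjection $F_c\to J_c$ splits, because $J_c$ is projective. Hence $(\ker\varphi)_c$ maps onto $(\ker\bar\varphi)_c$ for all $c\in D$. These components generate $\ker\bar\varphi$, so $\ker\varphi$ maps onto $\ker\bar\varphi$ in every degree. For any $b\in Q$ it follows that
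$$J_b\otimes k=\bar F_b/(\ker\bar\varphi)_b$$
injects into $(S_k)_b$. This says that $\operatorname{Tor}_1^K((S_K/J)_b,k)=0$. A finitely presented module over a local ring with this property is free. By (2.3), its rank is one. ∎

For a positive grading $\omega$, let $\gamma_\omega$ be the maximum of $\omega$ on the primitive degrees. Taking $D=\{b\mid\omega(b)\le2\gamma_\omega\}$ gives the statement in the Introduction.

**Corollary 2.3** *Let $J\subset S_K$ be a homogeneous ideal generated in degrees $b$ with $\omega(b)\le2\gamma_\omega$. If $(S_K/J)_b$ is invertible for all $b\in Q$ with $\omega(b)\le2\gamma_\omega$, then it is invertible for all $b\in Q$.* ∎

Theorem 2.2 also gives equations. Let $\mathbb P_b$ be the projective space over $\mathbb Z$ with one homogeneous coordinate $z_u$ for each monomial $x^u$ of degree $b$.

**Corollary 2.4** *Let $D$ be a finite set containing the critical degrees, for instance $\{b\mid\omega(b)\le2\gamma_\omega\}$. The toric Hilbert scheme is the closed subscheme of $\prod_{b\in D}\mathbb P_b$ defined by the quadratic binomials*
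$$z_u\,z_{v+w}-z_v\,z_{u+w},\qquad [u]=[v]\in D,\quad [u+w]\in D. \tag{2.4}$$

**Proof.** A $K$-point of $\mathbb P_b$ is an invertible quotient of $(S_K)_b$. Locally it sends $x^u$ to $z_u$, and its kernel is generated by the elements $z_ux^v-z_vx^u$. So (2.4) expresses exactly the condition (2.1). ∎

These are the binomial equations of [St1] and [HS]. What is new is the set of degrees in which they suffice.

**Example 2.5** *(The factor $2$ in Corollary 2.3 cannot be lowered below $3/2$.)* For $N\ge1$ let
$$L'=\{(Nz,-(N+1)z)\mid z\in\mathbb Z^3,\ z_1+z_2+z_3=0\}.$$
This lattice is saturated, so $I_{L'}$ is a toric ideal. With the standard grading we have $\gamma=2N+1$. Consider the marking
$$M'=\langle x_1^Ny_2^{N+1},\ x_2^Ny_3^{N+1},\ x_3^Ny_1^{N+1}\rangle .$$
Divide the exponents of the $x_i$ by $N$ and those of the $y_i$ by $N+1$. Among the monomials of one degree the remainders are constant, and the quotients run through the monomials of one degree in Example 1.5. Gaps of $M'$ correspond in this way to gaps of $M$.

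A monomial in a gap of $M$ has at least three factors, among them an $x_i$ and a $y_j$. The degree of $x_1x_2y_3$ is a gap of $M$. So the first gap of $M'$ has total degree $3N+1$. In particular, no bound of the form $\gamma+\text{constant}$ is possible. ∎

We do not know the best constant in Corollary 2.3. It lies between $3/2$ and $2$. Example 1.5 does not decide the question, because its marking has a second minimal gap, of weight $N+2$.

## 3 Zonotopes and Lawrence liftings

In this section $A$ is a $d\times n$ matrix of rank $d<n$ with columns $a_1,\dots,a_n\in\mathbb N^d\setminus\{0\}$. We take $L=\ker_{\mathbb Z}A$, so that $Q=\mathbb NA$. Let $a$ be the largest Euclidean norm of a column, and put
$$Z_r(A)=\Bigl\{\ \sum_i\lambda_ia_i\ \Bigm|\ 0\le\lambda_i\le r\ \Bigr\}.$$
We first confirm the radius conjectured in [St1, §5].

**Theorem 3.1** *Let $r=(n-d)a^d$ and $D=Z_r(A)\cap\mathbb NA$. Then $H_L\cong H_D$. In particular, an ideal generated in degrees in $D$ is $A$-graded as soon as its Hilbert function equals $1$ on $D$.*

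**Proof.** We recall the standard bound on a primitive vector $g$ [St2, proof of Theorem 4.7]. Intersect $L\otimes\mathbb R$ with a closed orthant containing $g$. This cone is spanned by circuits. By Carathéodory's theorem, $g$ is a nonnegative combination of at most $n-d$ of them. Each coefficient is at most $1$, since $g$ is primitive. By Cramer's rule and Hadamard's inequality, the entries of a circuit have absolute value at most $a^d$. Hence $|g_i|\le r$ for all $i$.

A least common multiple of primitive monomials therefore has all exponents at most $r$. So every critical degree lies in $D$, and Theorem 2.2 applies. ∎

This proof uses only condition (i) of Definition 2.1. Condition (ii) often gives much more.

**Example 3.2** *(Monomial curves.)* Let $d=1$ and $a_1<\dots<a_n$. Every primitive degree is at most $a_{n-1}a_n$; see [St1, proof of Proposition 2.3]. So the toric Hilbert scheme is defined by the binomials (2.4) in degrees at most
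$$2\,a_{n-1}a_n .$$
For $A=(1,3,4,7)$ this bound is $56$. The conjectured zonotope extends to degree $315$, and the zonotope used in [St1] extends to degree $15\cdot21^{16}$. ∎

Our last application uses the freedom to choose $\omega$ depending on $b$. The $N$th *Lawrence lifting* of $L$ is the lattice
$$L^{(N)}=\{(z_1,\dots,z_N)\in L^N\mid z_1+\dots+z_N=0\}\subset(\mathbb Z^n)^N .$$
Its variables come in $N$ *layers* of $n$ variables each. For $U\subset\{1,\dots,N\}$, let $S_K^U$ be the polynomial ring on the layers in $U$, and let $L^{(U)}\cong L^{(|U|)}$ be the corresponding lattice.

Santos and Sturmfels [SS] proved that there is an integer $\kappa$, independent of $N$, such that every primitive vector of $L^{(N)}$ has at most $\kappa$ nonzero layers. The least such $\kappa$ is the *Graver complexity* of $A$.

**Theorem 3.3** *Let $N\ge2\kappa$. Suppose that an $L^{(U)}$-graded ideal $J_U\subset S_K^U$ is given for each set $U$ of $2\kappa$ layers, and that*
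$$J_U\cap S_K^{U\cap V}=J_V\cap S_K^{U\cap V}\qquad\text{for all }U,V.$$
*Then there is a unique $L^{(N)}$-graded ideal $J$ with $J\cap S_K^U=J_U$ for all $U$. Every $L^{(N)}$-graded ideal arises in this way.*

**Proof.** Let $(u_1,\dots,u_N)$ and $(v_1,\dots,v_N)$ be exponent vectors of the same degree $b$. Then $u_t-v_t\in L$ for each $t$. Fix a positive grading $\eta$ for $L$. The numbers $\ell_t(b)=\eta\cdot u_t$ depend only on $b$. Call layer $t$ *active* in $b$ if $\ell_t(b)>0$. Every monomial of degree $b$ involves exactly the active layers. In particular, the intersection of an $L^{(N)}$-graded ideal with $S_K^U$ is $L^{(U)}$-graded.

Let $D$ be the set of degrees with at most $2\kappa$ active layers. The compatible families $(J_U)$ are precisely the elements of $H_D(K)$. By Theorem 2.2 it remains to show that every nonzero critical degree $b$ lies in $D$.

Define a positive grading $\omega$ for $L^{(N)}$ as follows. On an active layer $t$ of $b$ use $\eta/\ell_t(b)$, and on the other layers use $\eta$. Then $\omega(b)$ is the number of active layers of $b$.

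Let $c\preceq b$ be a primitive degree. It has at most $\kappa$ active layers, and $\ell_t(c)\le\ell_t(b)$ for all $t$. Hence $\omega(c)\le\kappa$. Condition (ii) of Definition 2.1 now gives $\omega(b)\le2\kappa$. ∎

**Example 3.4** *(Products of simplices.)* Let $A=(1,\dots,1)$ have $n$ columns. The lattice $L^{(N)}$ defines the Segre variety $\mathbb P^{n-1}\times\mathbb P^{N-1}$. Its primitive vectors are the cycles of the complete bipartite graph $K_{n,N}$, so $\kappa=n$. Its $L^{(N)}$-graded monomial ideals correspond to the triangulations of $\Delta_{n-1}\times\Delta_{N-1}$ [St2, Chapter 10].

Ceballos, Padrol and Sarmiento [CPS] showed that compatible triangulations on all sets of $n+1$ layers extend uniquely. For these monomial ideals their bound is sharper than our $2n$. Theorem 3.3 shows that such an extension property holds for every matrix $A$, and for the entire toric Hilbert scheme, including its nonreduced structure. ∎
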